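\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Normal}{\operatorname{Normal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sP}{\mathcal P}
\newcommand{\sV}{\mathcal V}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Sharp Bounds on Prior Treatment Effect Heterogeneity With Bayesian Causal Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the prior that a Bayesian causal forest places on $H^2$, the variance of the treatment effect across individuals. Alam, Kundu, and Linero showed, for a modified tree prior, that the mean of $H^2$ does not depend on the covariate distribution. We first give this mean in closed form for general splitting probabilities, including the finite-sample prior that draws its cutpoints from the observed values. We then turn to the whole distribution of $H^2$, which we show is invariant only when the forest has a single tree. Our main result is a sharp limit on how much it can change. For general splitting probabilities and every covariate distribution with continuous margins, in any dimension, the many-tree limit of $H^2/\E(H^2)$ lies in convex order between the constant $1$ and the Cram\'er--von Mises law scaled to have mean $1$. Neither bound can be improved. For each finite number of trees we obtain the best lower bound in convex order, the best upper bound on the variance, and an explicit error term for the Cram\'er--von Mises bound.
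\end{abstract}

\section{Introduction}

Bayesian additive regression trees (BART, \citealp{chipman2010}) and Bayesian causal forests (BCF, \citealp{hahn2020}) are standard tools for learning how the effect of a treatment varies across individuals \citep{hill2011}. Clinical trials usually carry little information about this variation, so the conclusions drawn from these models depend heavily on how much of it the prior allows. This matters most when the same data are used to choose subgroups and to estimate their effects. In that setting \citet{alam2025} found that credible intervals can cover well if the prior on the amount of heterogeneity is realistic, and can cover poorly otherwise.

One would therefore like to know what prior a forest places on the \emph{mean squared heterogeneity} $H^2$, the variance of the treatment effect over the covariate distribution. Theorem~3 of \citet{alam2025} gives a first answer. If leaves have Poisson depth with mean $\lambda$, and cutpoints are drawn from the population distribution within each node, then
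\begin{align}
  \label{eq:akl}
  \E(H^2) = \sigma_\tau^2 (1 - e^{-\lambda/3})
\end{align}
for all continuous covariates, where $\sigma_\tau$ is the scale of the forest.

This leaves two questions open. As its authors point out, \eqref{eq:akl} is only an approximation for the default tree priors. It also concerns a single moment, and does not say whether adding covariates or changing their dependence can alter the rest of the prior on $H^2$. This paper addresses both questions. Our contributions are as follows.

\begin{enumerate}[leftmargin=1.5em]
\item Theorem~\ref{thm:mean} gives $\E(H^2)$ exactly for general splitting probabilities. It covers cutpoints drawn from the observed values in each node, for every sample size, and the answer is again free of the covariates.

\item Theorem~\ref{thm:envelope}, our main result, bounds the whole distribution. The normalized spectrum of the prior covariance is always majorized by that of a Brownian bridge. Hence the Cram\'er--von Mises law is the least upper bound, in convex order, for the many-tree limit of $H^2/\E(H^2)$ over all tree priors and covariate distributions in our class.

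\item Theorem~\ref{thm:finite} gives sharp bounds for every finite number of trees, and shows that the distribution of $H^2$ is \emph{not} invariant as soon as there are two trees. Theorem~\ref{thm:empirical} carries the Cram\'er--von Mises bound over to observed cutpoints.
\end{enumerate}

\subsection{Notation and The Tree Prior}

Let $X \sim F_X$ denote the covariates, taking values in $\R^P$; we call $F_X$ the \emph{design}. Following \citet{alam2025}, we write the conditional average treatment effect as $\tau(x) = \tau_0 + \tau^\star(x)$ and set $H^2 = \Var\{\tau^\star(X) \mid \tau^\star\}$. The function $\tau^\star$ is a sum of $m$ independent regression trees whose leaf values are independent $\Normal(0, \sigma_\tau^2/m)$. We hold $\sigma_\tau > 0$ fixed until Section~\ref{sec:defaults}.

A node at depth $d$ splits with probability $p_d$, independently of other nodes, and we assume $\alpha = p_0 > 0$. A node that splits selects variable $j$ with probability $s_j > 0$ and then draws a cutpoint by one of two rules.
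\begin{itemize}[leftmargin=1.5em]
\item \emph{Population rule.} The margins of $F_X$ are continuous, and the cutpoint in node $A$ is drawn from the distribution of $[X_j \mid X \in A]$. The dependence among the covariates is unrestricted.
\item \emph{Empirical rule.} $F_X$ is the empirical distribution of $N \ge 2$ points with no ties in any coordinate. A node containing $n \ge 2$ points chooses uniformly among the $n - 1$ observed values that leave both children nonempty \citep[cf.][]{chipman1998}. A node containing one point is a leaf.
\end{itemize}

Define the random depth $D$ by $\Pr(D > d) = p_0 p_1 \cdots p_d$. We assume that $L = \E(2^D)$, the expected number of leaves under the population rule, is finite. This includes the usual choice $p_d = \alpha(1 + d)^{-\beta}$ with $\beta > 0$, as well as the prior behind \eqref{eq:akl}, for which $D$ is Poisson. We write
\begin{align*}
  \rho = \E(H^2)/\sigma_\tau^2
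  \qquad \text{and} \qquad
  V_m = H^2 / \E(H^2).
\end{align*}
The notation $V \cx V'$ means that $\E\phi(V) \le \E\phi(V')$ for every convex $\phi : \R \to \R$. Throughout, $Z_1, Z_2, \ldots$ are independent standard normal variables.

\subsection{Related Work}

The closest work is that of \citet{alam2025}. Their proof of \eqref{eq:akl} rests on the observation that a split keeps two independent individuals together with probability $2/3$. Part (a) of our Theorem~\ref{thm:mean} is a direct extension of that argument; the remaining results need different tools.

\citet{linero2017} identified the covariance of a BART prior with the probability that two points share a leaf, and discussed the Gaussian process obtained as $m \to \infty$. \citet{petrillo2024} derived this covariance exactly for cutpoints on a fixed grid. \citet{mccartan2026} proved weak convergence to the limit for symmetric trees and identified the associated function space. These papers describe the kernel of a given prior, whereas we bound its spectrum uniformly over priors and designs. Specifying a prior through the variance it explains is familiar in linear regression \citep{zhang2022}. For causal forests, \citet{aguilar2026} calibrate their prior through the median of the in-sample standard deviation of the treatment effects, a quantity that depends on more than $\E(H^2)$.

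We use several classical ingredients. These are the series representation of the Cram\'er--von Mises law \citep{anderson1952}, the maximum principle of \citet{fan1949}, and the link between majorization and convex order due to \citet{marshall1965}. The recursion behind Theorem~\ref{thm:mean}(b) is of the type that governs levels in random binary search trees \citep{lynch1965}. For trees of depth one, our bound on the limiting variance amounts to the familiar bound $\iint \{\mathsf C(u,v) - uv\}^2 \, du \, dv \le 1/90$ for a copula $\mathsf C$, which goes back to \citet{hoeffding1940}.

\section{The Prior Mean of the Heterogeneity}

We begin by removing the two modifications of the tree prior that \eqref{eq:akl} requires. All proofs are in the Supplementary Material.

\begin{theorem}[Exact Prior Mean]
\label{thm:mean}
The following hold for every $m$, every $(s_1, \ldots, s_P)$, and every design.
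\begin{enumerate}[label=(\alph*)]
\item Under the population rule, $\E(H^2) = \sigma_\tau^2 \, [1 - \E\{(2/3)^D\}]$.
\item Under the empirical rule,
\begin{align*}
  \E(H^2) = \sigma_\tau^2 \left(1 + \frac1N\right) \left[1 - \E\left\{(2/3)^{\min(D, J_N)}\right\}\right],
\end{align*}
where $J_N$ is independent of $D$ and is a sum of independent Bernoulli variables with success probabilities $3/3, 3/4, \ldots, 3/(N+1)$.
\end{enumerate}
\end{theorem}

Taking $D$ to be Poisson in (a) recovers \eqref{eq:akl}. In (b), the variable $J_N$ accounts for nodes running out of observations. It tends to infinity with $N$, so (b) converges to (a).

\section{The Prior Distribution of the Heterogeneity}

\subsection{A Cram\'er--von Mises Envelope}

Let $C$ be the covariance operator on $L^2(F_X)$ of the centered function $(\tau^\star - \int \tau^\star \, dF_X)/\sigma_\tau$, and let $\nu_1 \ge \nu_2 \ge \cdots$ be its eigenvalues. The operator does not depend on $m$, and its trace is $\rho$. Theorem~\ref{thm:mean} says that the sum of the $\nu_k$'s is free of the design, but the way this sum is divided among them is not. Define
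\begin{align*}
  V_\infty = \frac1\rho \sum_{k \ge 1} \nu_k Z_k^2,
  \qquad
  W = \frac{6}{\pi^2} \sum_{k \ge 1} \frac{Z_k^2}{k^2},
  \qquad
  \gamma_r = \frac{6}{\pi^2} \sum_{k = 1}^r \frac{1}{k^2}.
\end{align*}
The variable $W$ is distributed as $6\int_0^1 B(u)^2 \, du$ for a Brownian bridge $B$. Its law is therefore the limiting null distribution of the Cram\'er--von Mises statistic, scaled to have mean $1$. Its variance is $4/5$.

\begin{theorem}[Cram\'er--von Mises Envelope]
\label{thm:envelope}
Under the population rule, the following hold for every tree prior and every design.
\begin{enumerate}[label=(\alph*)]
\item For all $r \ge 1$ we have $\nu_1 + \cdots + \nu_r \le \gamma_r \, \rho$.
\item As $m \to \infty$, $V_m$ converges in distribution to $V_\infty$, and
\begin{align*}
  1 \cx V_\infty \cx W.
\end{align*}
\item For every $m$ and every convex $\phi$ with $0 \le \phi'' \le M$,
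\begin{align*}
  \E\phi(V_\infty) \le \E\phi(V_m) \le \E\phi(W) + \frac{9M}{5\alpha m}.
\end{align*}
If instead $\phi$ is convex and $1$-Lipschitz, the same holds with error term $\{18/(5\alpha m)\}^{1/2}$.
\end{enumerate}
The bounds in (a) and (b) are sharp. If $p_1 = 0$ and $P = 1$, then (a) is an equality for all $r$ and $V_\infty$ has the law of $W$. If the covariates are independent and $s_j = 1/P$, then $V_\infty \to 1$ in $L^2$ as $P \to \infty$, for any splitting probabilities.
\end{theorem}

The main work is in part (a). It is not enough to treat each level of the tree as a separate stump, because deeper splits also add weight to the contrasts between the nodes above them. We condition on all but the last level of splits. What remains is an explicit operator that depends only on the masses of the nodes, and we prove the inequality for \emph{every} vector of masses (Lemma~\ref{lem:key}).

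\paragraph{Comparison With Linear Regression}
Consider the ridge prior $\tau^\star(x) = x^\top \beta_\tau$ with independent normal coefficients of equal variance and standardized covariates. Then $H^2/\E(H^2)$ is a weighted sum of $\chi^2_1$ variables, with weights proportional to the eigenvalues of the correlation matrix. Strongly correlated covariates move it toward $\chi^2_1$, which has variance $2$. By Theorem~\ref{thm:envelope}, no dependence among the covariates can take a large forest beyond $W$. For example,
\begin{align*}
  \E\big(e^{\theta V_\infty}\big) \le \left(\frac{\sqrt{12\theta}}{\sin\sqrt{12\theta}}\right)^{1/2}
  \qquad \text{for } 0 < \theta < \pi^2/12.
\end{align*}

\paragraph{Prespecified Subgroups}
Part (a) has a direct interpretation for every finite $m$. Fix $r$ functions of the covariates and regress $\tau(X)$ on them, with an intercept. By Ky Fan's maximum principle, the prior mean of the explained variance is at most $\gamma_r \, \E(H^2)$, and the constant is best possible. In particular, the expected between-group variance of any $K$ prespecified subgroups is at most $\gamma_{K-1} \, \E(H^2)$. The first three constants are approximately $0.608$, $0.760$, and $0.827$.

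\subsection{Finite Ensembles}

Let $H_t^2$ denote the variance over $F_X$ of the $t^{\text{th}}$ tree alone, and set $\underline V_m = \sum_{t=1}^m H_t^2 / \E(H^2)$. This is the value that $V_m$ would take if the trees were uncorrelated as functions of $X$.

\begin{theorem}[Sharp Bounds for Every Number of Trees]
\label{thm:finite}
Under the population rule, the following hold for every $m \ge 1$.
\begin{enumerate}[label=(\alph*)]
\item The law of $\underline V_m$ does not depend on the design or on $(s_1, \ldots, s_P)$, and $\underline V_m \cx V_m$. If the covariates are independent and $s_j = 1/P$, then $V_m - \underline V_m \to 0$ in $L^2$ as $P \to \infty$.
\item We have
\begin{align}
  \label{eq:variance}
  \Var(V_m)
  = \Var(\underline V_m) + \left(1 - \frac1m\right)\frac{2 \tr(C^2)}{\rho^2}
  \le \frac45 + \frac{9}{5m}\left(\frac2\alpha - 1\right).
\end{align}
Equality holds if and only if $p_1 = 0$ and either $m = 1$ or the variables $U_j = F_j(X_j)$ satisfy, for each $j$, $U_j = U_1$ almost surely or $U_j = 1 - U_1$ almost surely. Here $F_j$ is the distribution function of $X_j$.
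\item For any fixed splitting probabilities, the law of $H^2$ is the same for all designs if and only if $m = 1$.
\end{enumerate}
\end{theorem}

The invariance in \eqref{eq:akl} therefore stops at the first moment. With many trees and many independent covariates, $H^2$ is nearly deterministic given $\sigma_\tau$. With the same prior and a single covariate, it is not.

The next result covers the empirical rule, for which $H^2$ is the in-sample variance of the treatment effects and $\rho$ is given by Theorem~\ref{thm:mean}(b).

\begin{theorem}[Observed Cutpoints]
\label{thm:empirical}
Under the empirical rule, the law of $\underline V_m$ depends on the design only through $N$, and $\underline V_m \cx V_m$. Moreover, $\nu_1 + \cdots + \nu_r \le \gamma_r \, \rho + L/N$ for all $r$, and every convex $1$-Lipschitz $\phi$ satisfies
\begin{align*}
  \E\phi(V_m) \le \E\phi(W) + \frac{2L}{N\rho} + \left(\frac{2}{m\rho}\right)^{1/2}.
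\end{align*}
\end{theorem}

\begin{remark}
\label{rem:ties}
Ties cannot be allowed in these results. Suppose there is one binary covariate with $\Pr(X = 1) = u$, so that only one split is available. Then $\E(H^2) = 2\alpha u(1-u)\sigma_\tau^2$ depends on the design, and $V_\infty \sim \chi_1^2$ has a larger variance than $W$.
\end{remark}

\subsection{Is a Single Covariate Always the Worst Case?}

The upper bound in Theorem~\ref{thm:envelope} is attained with one covariate, while many independent covariates give the lower bound. It is natural to guess that, for each \emph{fixed} tree prior, one covariate gives the most dispersed $H^2$. This is false.

\begin{proposition}
\label{prop:deep}
Consider the population rule with $D = d$ almost surely. For all sufficiently large even $d$, there is a design whose $V_\infty$ is not dominated in convex order by the $V_\infty$ of a one-dimensional design.
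\end{proposition}

The example has a small cluster of individuals who are central in every coordinate. A deep tree tends to keep this cluster intact, which creates an eigenvalue larger than any that arises in one dimension.

\section{Application to Default Priors}
\label{sec:defaults}

Table~\ref{tab:defaults} applies the population-rule results to the default tree priors of \citet{chipman2010} and \citet{hahn2020}. The Poisson approximation understates the mean under the first prior by about $11\%$. The last column brackets the largest standard deviation of $V_m$ over all designs. Its upper endpoint comes from \eqref{eq:variance} and its lower endpoint from a one-covariate calculation in the Supplementary Material. Thus little is lost at the defaults by using a bound that holds for all tree priors.

\begin{table}[t]
\centering
\begin{tabular}{lccccc}
\toprule
Prior & $(\alpha, \beta)$ & $m$ & $\rho$ from \eqref{eq:akl} & Exact $\rho$ & Largest SD of $V_m$ \\
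\midrule
BART & $(0.95, 2)$ & 200 & 0.33 & 0.3705 & $[0.79, 0.90]$ \\
BCF & $(0.25, 3)$ & 50 & 0.082 & 0.0851 & $[0.88, 1.03]$ \\
\bottomrule
\end{tabular}
\caption{Prior heterogeneity under two default tree priors. The approximations based on \eqref{eq:akl} are those reported by \citet{alam2025}.}
\label{tab:defaults}
\end{table}

\paragraph{Hierarchical Priors}
Convex order is preserved under multiplication by an independent nonnegative variable. If $\sigma_\tau$ has its own prior, with finite second moment, then the many-tree limit of $H^2$ lies between $\rho\sigma_\tau^2$ and $\rho\sigma_\tau^2 W$ in convex order. When $\sigma_\tau$ is exponential with scale $s_\tau$, we have $\E(H^2) = 2\rho s_\tau^2$. One can use this to choose $s_\tau$, and then examine the two extreme distributions without reference to the covariates.

\section{Discussion}

We have described how far the design can move the prior on treatment effect heterogeneity in a Bayesian causal forest. For covariates without ties, the mean does not move at all. The distribution does move, and for large forests it stays between a point mass and the Cram\'er--von Mises law, however many covariates are used and however they depend on one another.

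Our results have some limitations. First, for finite $m$ our upper bound is exact for the variance but carries an error term for general convex functions. It seems plausible that $V_m$ is always dominated in convex order by its counterpart with $p_1 = 0$, $P = 1$, and the same $(m, \alpha)$. We have not proved this; Remark~\ref{rem:mgf} establishes the corresponding inequality for exponential moments when $p_1 = 0$. Second, we have not identified the worst design for a fixed tree prior with $p_1 > 0$, and Proposition~\ref{prop:deep} shows that it need not be one-dimensional. Third, we do not treat implementations that draw cutpoints from a fixed global grid, since their splits need not divide the mass of a node uniformly.

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}

\begin{center}
{\Large\bfseries Supplementary Material}
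\end{center}

\section{Preliminaries}
\label{sec:prelim}

We take $\sigma_\tau = 1$ throughout.

\paragraph{Standard Facts}
For a positive semidefinite trace-class operator $B$ with eigenvalues $\nu_1(B) \ge \nu_2(B) \ge \cdots$, padded with zeros if necessary, write
\begin{align*}
  S_r(B) = \sum_{k \le r} \nu_k(B)
  \qquad \text{and} \qquad
  R_r(B) = \sum_{k > r} \nu_k(B).
\end{align*}
\begin{enumerate}[label=(F\arabic*)]
\item $S_r(B)$ is the maximum of $\sum_l \langle f_l, B f_l\rangle$ over orthonormal families with at most $r$ members \citep{fan1949}. Hence $S_r$ is monotone, convex, and subadditive.
\item If $B'$ is the compression of $B$ to a closed subspace, then $\nu_k(B') \le \nu_k(B)$. If the subspace has codimension one, then also $\nu_k(B') \ge \nu_{k+1}(B)$. Both follow from the min--max principle.
\item Let $y$ and $y'$ be nonnegative, nonincreasing, summable sequences with $\sum_{k \le r} y_k \le \sum_{k \le r} y'_k$ for all $r$. Then $\E\psi(\sum_k y_k Z_k^2) \le \E\psi(\sum_k y_k' Z_k^2)$ for all nondecreasing convex $\psi$. If the two sequences have the same total, this holds for all convex $\psi$.
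\end{enumerate}
To see (F3), note that $(y_1, \ldots, y_n) \mapsto \E\psi(\sum_{k \le n} y_k Z_k^2)$ is symmetric, convex, and nondecreasing. It therefore respects weak majorization \citep[Chapter~3]{marshall2011}, and we may let $n \to \infty$ by monotone convergence. For variables with equal means, the increasing convex order coincides with the convex order \citep[Chapter~4]{shaked2007}.

\paragraph{The Covariance Operator}
Let $Q$ be the projection of $L^2(F_X)$ onto functions with mean zero, and let $f \otimes f$ denote the operator $g \mapsto \langle f, g\rangle f$. For a finite partition $\sP$ with masses $a_A = F_X(A)$, put
\begin{align*}
  C_{\sP} = \sum_{A \in \sP} (Q\one_A) \otimes (Q\one_A),
  \qquad q = \sum_A a_A^2,
  \qquad q_3 = \sum_A a_A^3.
\end{align*}
The Gram matrix of the $Q\one_A$'s is $\operatorname{diag}(a) - aa^\top$, so
\begin{align}
  \label{eq:traces}
  \tr C_{\sP} = 1 - q
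  \qquad \text{and} \qquad
  \tr C_{\sP}^2 = q - 2q_3 + q^2.
\end{align}
Identify each tree $T_t$ with its partition into leaves. Then $\tau^\star = m^{-1/2}\sum_t g_t$, where $g_t$ has independent standard normal values on the leaves of $T_t$, and $H^2 = \|Q\tau^\star\|^2$. Given the trees, $Q\tau^\star$ is Gaussian with covariance $m^{-1}\sum_t C_{T_t}$. Thus $C = \E(C_{T_1})$ and $\rho = \tr C$.

We may generate a tree by first drawing splitting rules at all depths, which gives partitions $\sP_0, \sP_1, \ldots$, and then independently deciding where to stop. Under the empirical rule, a singleton is regarded as splitting into itself and an empty set. Each node at depth $d$ is a leaf with probability $\Pr(D = d)$, and $C_{\sP_0} = 0$, so
\begin{align}
  \label{eq:mixture}
  C = \sum_{d \ge 1} \Pr(D = d) \, \E(C_{\sP_d}).
\end{align}

Finally, condition on a node, its ancestors, and its splitting variable. Under the population rule, the fraction of its mass sent to the left is uniform on $(0,1)$, by the probability integral transform. Under the empirical rule, the number of points sent to the left is uniform on $\{1, \ldots, n-1\}$. Hence \emph{the joint law of the leaf masses does not depend on the design}, apart from $N$ in the empirical case.

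\section{Proof of Theorem~\ref{thm:mean}}

For (a), a uniform $U$ has $\E\{U^2 + (1-U)^2\} = 2/3$. The mean of $q$ for $\sP_d$ is therefore $(2/3)^d$, and the claim follows from \eqref{eq:traces} and \eqref{eq:mixture}.

For (b), splitting a node with $n \ge 2$ points into sizes $k$ and $n - k$ raises $1 - q$ by $2k(n-k)/N^2$. The average of this over $k$ is $n(n+1)/(3N^2)$. Starting from $n$ points, let $b_n(d)$ be the expected sum of $n_A(n_A + 1)$ over the cells $A \in \sP_d$ with $n_A \ge 2$ points. Then
\begin{align}
  \label{eq:rho-b}
  \rho = \frac{1}{3N^2} \sum_{d \ge 0} \Pr(D > d) \, b_N(d).
\end{align}
Conditioning on the first split shows that $B_n(z) = \sum_d b_n(d) z^d$ satisfies
\begin{align*}
  B_1(z) = 0,
  \qquad
  B_n(z) = n(n+1) + \frac{2z}{n-1}\sum_{k=1}^{n-1} B_k(z) \quad (n \ge 2).
\end{align*}
Let $h_n(z) = \prod_{i=0}^{n-2} (2z + i)/(1 + i)$, with $h_1 = 1$. Induction gives $(n-1)h_n = 2z\sum_{k<n} h_k$. Since also $\sum_{k<n} k(k+1) = (n-1)n(n+1)/3$, substitution shows that the recursion is solved by
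\begin{align*}
  B_n(z) = \frac{n(n+1) - 2h_n(z)}{1 - 2z/3}.
\end{align*}
Set $y = 2z/3$. Then
\begin{align*}
  2h_N(z) = N(N+1)\prod_{i=0}^{N-2}\frac{3y + i}{3 + i} = N(N+1)\,\E(y^{J_N}),
\end{align*}
so $B_N(z) = N(N+1)\sum_d \Pr(J_N > d)\, y^d$. Inserting the coefficients into \eqref{eq:rho-b} gives
\begin{align*}
  \rho = \left(1 + \frac1N\right)\sum_{d \ge 0} \frac13\left(\frac23\right)^d \Pr\{\min(D, J_N) > d\},
\end{align*}
which is the stated formula. \qed

\section{A Majorization Inequality for One Level of Splits}

Let $\Gamma$ be the integral operator on $L^2[0,1]$ with kernel $1 - |u - v|$. For $U$ uniform on $(0,1)$,
\begin{align}
  \label{eq:stump}
  \Gamma = \E\big(\one_{[0,U]} \otimes \one_{[0,U]} + \one_{(U,1]} \otimes \one_{(U,1]}\big),
\end{align}
so $\Gamma$ is positive semidefinite with trace $1$. Let $\Gamma_0$ be its compression to functions with mean zero. Direct integration gives
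\begin{align}
  \label{eq:chi}
  \Gamma\one = \tfrac23\one + \chi,
  \qquad \chi(u) = u(1-u) - \tfrac16,
  \qquad \langle\chi, \one\rangle = 0,
  \qquad \|\chi\|^2 = \tfrac{1}{180}.
\end{align}
Write $c = 2/\pi^2$, so that $0.2 < c < 0.203$, and let $t_r = (1 - \gamma_r)/3$.

\begin{lemma}
\label{lem:spectrum}
The operator $\Gamma_0$ has eigenvalues $c/k^2$ with eigenfunctions $\sqrt2\cos(\pi k u)$, $k \ge 1$. Its trace is $1/3$, and for $r \ge 1$,
\begin{align*}
  R_r(\Gamma_0) = t_r \le \frac{c}{r + 1/2},
  \qquad
  \nu_{r+1}(\Gamma) \le \frac{c}{r^2},
  \qquad
  R_r(\Gamma) \ge \frac{c}{r - 1/4}.
\end{align*}
\end{lemma}

\begin{proof}
The function $w = \Gamma f$ is the unique solution of
\begin{align*}
  w'' = -2f, \qquad w'(0) = -w'(1) = w(0) + w(1),
\end{align*}
and it has $w'(0) = \int f$. If $\int f = 0$, then $w'(0) = w'(1) = 0$, which gives the spectrum of $\Gamma_0$. The bound on $t_r$ follows from $\sum_{k > r} (k^2 - 1/4)^{-1} = 1/(r + 1/2)$.

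The operator $\Gamma$ is injective and commutes with reflection about $1/2$. Write an eigenvalue as $2/\theta^2$. The antisymmetric eigenfunctions are $\sin\{\theta(u - 1/2)\}$ with $\theta = \pi k$ for odd $k$. The symmetric ones are $\cos\{\theta(u - 1/2)\}$ with $\theta\tan(\theta/2) = 2$, an equation whose positive roots lie one in each interval $(\pi k, \pi k + \pi)$ with $k \ge 0$ even. Thus
\begin{align*}
  \nu_{k+1}(\Gamma) = \frac{c}{(k + \epsilon_k)^2} \qquad (k \ge 0),
\end{align*}
where $0 \le \epsilon_k < 1$ and $\epsilon_k = 0$ for odd $k$. This proves the second inequality.

For even $k \ge 2$ we have $\pi\epsilon_k/2 \le \tan(\pi\epsilon_k/2) = 2/\{\pi(k + \epsilon_k)\}$, so $\epsilon_k(k + \epsilon_k) \le 4/\pi^2$. Because $8/\pi^2 < 13/16$,
\begin{align*}
  (k + \epsilon_k)^2 \le k^2 + \frac{8}{\pi^2} \le k^2 + \frac k2 - \frac{3}{16} = \left(k - \frac14\right)\left(k + \frac34\right).
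\end{align*}
The outer inequality also holds for odd $k$. Summing the resulting telescoping lower bounds on $\nu_{k+1}(\Gamma)$ over $k \ge r$ proves the last claim.
\end{proof}

Let $a = (a_1, \ldots, a_n)$ be a probability vector with positive entries. On the direct sum of $n$ copies of $L^2[0,1]$, define the block-diagonal operator $\sB_a = \bigoplus_i a_i\Gamma$ and the unit vector $e = (\sqrt{a_1}\,\one, \ldots, \sqrt{a_n}\,\one)$. Let $Q_e$ be the projection onto $e^\perp$ and set $\sC_a = Q_e \sB_a Q_e$.

\begin{lemma}
\label{lem:key}
For every $a$ and every $r \ge 1$, we have $S_r(\sC_a) \le \gamma_r \tr \sC_a$.
\end{lemma}

\begin{proof}
Let $\delta = \sum_{i \ne j} a_i a_j$, where the sum is over ordered pairs. By \eqref{eq:chi},
\begin{align*}
  \tr\sC_a = 1 - \frac23\sum_i a_i^2 = \frac{1 + 2\delta}{3}.
\end{align*}
The claim is therefore equivalent to
\begin{align}
  \label{eq:goal}
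  R_r(\sC_a) \ge (1 + 2\delta)\, t_r.
\end{align}
Suppose that the $r + 1$ largest eigenvalues of $\sB_a$, with ties broken arbitrarily, consist of the $r_i$ largest from block $i$. Let $I = \{i : r_i \ge 1\}$ and $b = \sum_{i \notin I} a_i$. By (F2) and Lemma~\ref{lem:spectrum},
\begin{align}
  \label{eq:interlace}
  R_r(\sC_a) \ge R_{r+1}(\sB_a) = b + \sum_{i \in I} a_i R_{r_i}(\Gamma)
  \ge b + c\sum_{i \in I}\frac{a_i}{r_i - 1/4}.
\end{align}

\medskip\noindent\emph{Case 1: $|I| \ge 2$.}
Here $\sum_{i \in I}(r_i - 1/4) \le r + 1/2$. The Cauchy--Schwarz inequality in \eqref{eq:interlace} gives
\begin{align*}
  R_r(\sC_a) \ge b + \frac{c}{r + 1/2}\Big(\sum_{i \in I}\sqrt{a_i}\Big)^2 \ge b + t_r\Big(\sum_{i \in I}\sqrt{a_i}\Big)^2.
\end{align*}
For $i \ne j$ we have $a_i a_j \le 1/4$, and so $\sqrt{a_i a_j} \ge 2a_i a_j$. Pairs with an index outside $I$ contribute at most $2b$ to $\delta$. Hence
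\begin{align*}
  \Big(\sum_{i \in I}\sqrt{a_i}\Big)^2 \ge 1 - b + 2(\delta - 2b) = 1 + 2\delta - 5b.
\end{align*}
Since $5t_r \le 10c/3 < 1$, this proves \eqref{eq:goal}.

\medskip
In the remaining cases $|I| = 1$. Relabel so that $I = \{1\}$. Then $a_1 = 1 - b$ and
\begin{align}
  \label{eq:delta}
  2a_1 b \le \delta \le 2b.
\end{align}

\medskip\noindent\emph{Case 2: $|I| = 1$ and $r \ge 3$.}
For $i \ge 2$, the definition of $I$ and the bound $\nu_1(\Gamma) \ge 2/3$ give
\begin{align*}
  a_i c \le a_i\nu_1(\Gamma) \le a_1\nu_{r+1}(\Gamma) \le a_1 c/r^2.
\end{align*}
The $r$ largest eigenvalues of $\bigoplus_i a_i\Gamma_0$ can therefore all be taken from the first block. This operator is the compression of $\sC_a$ to functions with mean zero in each block. By (F2),
\begin{align*}
  R_r(\sC_a) \ge (1 - b)\,t_r + b/3.
\end{align*}
Since $t_r \le c/3.5 < 1/15$, the right side is at least $(1 + 4b)t_r$. By \eqref{eq:delta}, this proves \eqref{eq:goal}.

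\medskip\noindent\emph{Case 3: $|I| = 1$, $r \le 2$, and $b \ge 1/(10r^2)$.}
By \eqref{eq:interlace} and \eqref{eq:delta}, it suffices to show that
\begin{align*}
  b + \frac{c(1 - b)}{r + 3/4} - \frac{c(1 + 4b)}{r + 1/2} \ge 0.
\end{align*}
The left side is increasing in $b$, with slope at least $1 - 4c/7 - 8c/3 > 0$. At $b = 1/(10r^2)$ it equals $1/10 - 44c/105$ when $r = 1$, and $1/40 - 47c/550$ when $r = 2$. Both are positive.

\medskip\noindent\emph{Case 4: $|I| = 1$, $r \le 2$, and $b < 1/(10r^2)$.}
We bound $S_r(\sC_a)$ directly. Let $f = (f_1, f')$ be orthogonal to $e$, where $f'$ collects the blocks $i \ge 2$. Write $f_1 = \zeta\one + h$ with $\int h = 0$. Orthogonality and the Cauchy--Schwarz inequality give $a_1\zeta^2 \le b\|f'\|^2$. Using \eqref{eq:chi} and $\|\Gamma\| \le 1$,
\begin{align*}
  \langle f, \sB_a f\rangle
  &\le a_1\langle h, \Gamma_0 h\rangle + 2a_1\zeta\langle\chi, h\rangle + \tfrac23 a_1\zeta^2 + b\|f'\|^2 \\
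  &\le a_1\langle h, \Gamma_0 h\rangle + 2\sqrt{a_1 b}\,\|f'\|\,|\langle\chi, h\rangle| + \tfrac53 b\|f'\|^2 \\
  &\le a_1\langle h, \Gamma_0 h\rangle + 180\,a_1 b\,\langle\chi, h\rangle^2 + \left(\tfrac{1}{180} + \tfrac53 b\right)\|f'\|^2.
\end{align*}
The coefficient of $\|f'\|^2$ is at most $a_1 c/r^2$. Indeed, for $r = 1$ it is below $0.173$ while $a_1 c > 0.18$, and for $r = 2$ it is below $0.0473$ while $a_1 c/4 > 0.0487$.

Now take orthonormal vectors $f^{(1)}, \ldots, f^{(r)}$ in $e^\perp$, with corresponding functions $h^{(l)}$, and set $y_k = \sum_l \langle h^{(l)}, \sqrt2\cos(\pi k\,\cdot)\rangle^2$. Bessel's inequality gives $y_k \le 1$ and $180\sum_l\langle\chi, h^{(l)}\rangle^2 \le 1$. The squared norms of the components $f'$ add up to at most $r - \sum_k y_k$. Hence
\begin{align*}
  \sum_l\langle f^{(l)}, \sB_a f^{(l)}\rangle
  \le a_1 c\left\{\frac1r + \sum_k y_k\left(\frac{1}{k^2} - \frac{1}{r^2}\right)\right\} + a_1 b
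  \le \frac{a_1\gamma_r}{3} + a_1 b.
\end{align*}
Finally, $\gamma_r/3 \ge c > 1/5$, and \eqref{eq:delta} gives $b + 2\delta \ge 5a_1 b$. So $a_1 b \le (b + 2\delta)\gamma_r/3$, and (F1) yields $S_r(\sC_a) \le (1 + 2\delta)\gamma_r/3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:envelope}}

We first reduce finite ensembles to $V_\infty$. The following lemma applies to both cutpoint rules.

\begin{lemma}
\label{lem:coupling}
Let $\kappa = \E\|Qg_1\|^4/\rho^2$. There is a coupling of $V_m$ and $V_\infty$ such that
\begin{align*}
  \E(V_m \mid V_\infty) = V_\infty
  \qquad \text{and} \qquad
  \E(V_m - V_\infty)^2 \le \kappa/m.
\end{align*}
Under either rule, $\kappa \le 2/\rho$. Under the population rule, $\kappa \le 18/(5\alpha)$, with equality if and only if $p_1 = 0$.
\end{lemma}

\begin{proof}
Let $\{\varphi_k\}$ be an orthonormal basis of eigenfunctions of $C$. Define the Gaussian process $\xi(f) = \sum_k\langle f, \varphi_k\rangle Z_k$, independent of the trees, and put
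\begin{align*}
  Y_t = \sum_{A \in T_t}\xi(Q\one_A)^2.
\end{align*}
Given the trees, $m^{-1}\sum_t Y_t$ is the squared norm of a centered Gaussian vector. The covariance of this vector is the Gram matrix of the functions $m^{-1/2}Q\one_A$, which has the same nonzero eigenvalues as $m^{-1}\sum_t C_{T_t}$. Therefore $m^{-1}\sum_t Y_t$ has the law of $H^2$, and $Y_1$ has the law of $\|Qg_1\|^2$.

Given the $Z_k$'s, the $Y_t$'s are independent and identically distributed. Truncating $\xi$ to its first $n$ terms gives $Y_t$ the conditional mean $\sum_{k \le n}\nu_k Z_k^2$. The truncated $Y_t$'s converge in $L^1$ by dominated convergence, because $\tr C_{T_t} \le 1$. So $Y_t$ has conditional mean $\rho V_\infty$. Taking $V_m = (m\rho)^{-1}\sum_t Y_t$ gives the coupling.

Next, by \eqref{eq:traces}, the conditional mean of $\|Qg_1\|^4$ given the tree is
\begin{align*}
  \Psi = (\tr C_{T_1})^2 + 2\tr C_{T_1}^2 = 1 + 3q^2 - 4q_3.
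\end{align*}
Split a leaf of mass $w$ into masses $u$ and $v$. This raises $1 - q$ by $2uv$. It changes $\Psi$ by
\begin{align*}
  2uv\,(6w - 6q + 6uv) \le 2uv\left(6w - \tfrac92 w^2\right) \le 4uv,
\end{align*}
where $q \ge w^2$ is the value before the split and $uv \le w^2/4$. Thus $\Psi - 2(1 - q)$ never increases as a tree grows. It is zero at the root, so $\E(\Psi) \le 2\rho$ and $\kappa \le 2/\rho$.

Under the population rule, the tree consisting of the root split alone has $1 - q = 2U(1-U)$ and $\Psi = 12U^2(1-U)^2$, with means $1/3$ and $2/5$. Let $\rho' = \rho/\alpha$. Then $\rho' \ge 1/3$, with equality exactly when $p_1 = 0$. Conditioning on the root splitting,
\begin{align*}
  \frac{\E(\Psi)}{\alpha}
  \le \frac25 + 2\left(\rho' - \frac13\right)
  \le \frac25 + \frac{12}{5}\left(\rho' - \frac13\right)
  \le \frac{18}{5}(\rho')^2.
\end{align*}
The middle inequality is strict if $p_1 > 0$, and all three are equalities if $p_1 = 0$.
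\end{proof}

\paragraph{Part (a)}
Fix $d \ge 1$. Condition on $\sP_{d-1} = \{A_1, \ldots, A_n\}$, with masses $a_i$, and on the variable $j_i$ that splits each $A_i$. Let $u_i(x)$ be the distribution function of $[X_{j_i} \mid X \in A_i]$ evaluated at $x_{j_i}$. Then $u_i(X)$ is uniform given $X \in A_i$, so
\begin{align*}
  (\sV f)(x) = a_i^{-1/2} f_i\{u_i(x)\} \qquad (x \in A_i)
\end{align*}
defines an isometry from $\bigoplus_i L^2[0,1]$ into $L^2(F_X)$. It satisfies $\sV e = \one$, and hence $Q\sV = \sV Q_e$.

The indicators of the children of $A_i$ are the images under $\sV$ of $\sqrt{a_i}\,\one_{[0,U]}$ and $\sqrt{a_i}\,\one_{(U,1]}$ in block $i$, with $U$ uniform. By \eqref{eq:stump}, the conditional mean of $C_{\sP_d}$ is therefore $\sV\sC_a\sV^*$. This has the same nonzero eigenvalues as $\sC_a$, so it satisfies $S_r \le \gamma_r\tr$ by Lemma~\ref{lem:key}. Since $S_r$ is convex and positively homogeneous and the trace is linear, the inequality survives averaging. By \eqref{eq:mixture}, $S_r(C) \le \gamma_r\rho$.

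\paragraph{Parts (b) and (c)}
Convergence in distribution follows from Lemma~\ref{lem:coupling}. Jensen's inequality gives $1 \cx V_\infty \cx V_m$, and part (a) with (F3) gives $V_\infty \cx W$. If $\phi'' \le M$, then Taylor's theorem and $\E(V_m - V_\infty \mid V_\infty) = 0$ give
\begin{align*}
  \E\phi(V_m) \le \E\phi(V_\infty) + \frac{M\kappa}{2m}.
\end{align*}
If $\phi$ is $1$-Lipschitz, the last term can be replaced by $(\kappa/m)^{1/2}$. Now use $\kappa \le 18/(5\alpha)$.

\paragraph{Sharpness}
If $p_1 = 0$ and $P = 1$, then $C$ has the nonzero eigenvalues of $\alpha\Gamma_0$. So $\nu_k/\rho = 6/(\pi^2k^2)$ for all $k$.

Suppose instead that the covariates are independent and $s_j = 1/P$. If $T_1$ and $T_2$ use no common variable, their leaf indicators are independent under $F_X$, and $\tr(C_{T_1}C_{T_2}) = 0$. In all cases this trace is at most $1$. Each tree has $L - 1$ splits on average, so a union bound gives
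\begin{align}
  \label{eq:independent}
  \tr(C^2) = \E\tr(C_{T_1}C_{T_2}) \le (L - 1)^2/P.
\end{align}
Since $\rho$ does not depend on $P$, we get $\Var(V_\infty) = 2\tr(C^2)/\rho^2 \to 0$. \qed

\section{Proof of Theorem~\ref{thm:finite}}

Expanding the square in $H^2 = \|Q\tau^\star\|^2$ gives
\begin{align}
  \label{eq:cross}
  V_m = \underline V_m + \frac{2}{m\rho}\sum_{t < t'}\langle Qg_t, Qg_{t'}\rangle,
  \qquad
  \underline V_m = \frac{1}{m\rho}\sum_t\|Qg_t\|^2.
\end{align}
Now $\|Qg_t\|^2 = \sum_A a_A Z_A^2 - (\sum_A a_A Z_A)^2$, where the $Z_A$'s are the leaf values. Its law is determined by that of the leaf masses, which is free of the design by Section~\ref{sec:prelim}.

Multiplying the $g_t$'s by independent random signs preserves their joint law and leaves $\underline V_m$ unchanged. Averaging over the signs removes the cross terms in \eqref{eq:cross}, so Jensen's inequality gives $\underline V_m \cx V_m$. The same symmetry shows that the cross terms are uncorrelated with one another and with $\underline V_m$. As $\E\langle Qg_1, Qg_2\rangle^2 = \tr(C^2)$, we obtain
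\begin{align}
  \label{eq:gap}
  \Var(V_m) - \Var(\underline V_m) = \E(V_m - \underline V_m)^2 = \left(1 - \frac1m\right)\frac{2\tr(C^2)}{\rho^2}.
\end{align}
Together with \eqref{eq:independent}, this proves (a).

For (b), we have $\Var(\underline V_m) = (\kappa - 1)/m$. Theorem~\ref{thm:envelope} gives $2\tr(C^2)/\rho^2 = \Var(V_\infty) \le 4/5$. By Lemma~\ref{lem:coupling},
\begin{align*}
  \Var(V_m) \le \frac1m\left(\frac{18}{5\alpha} - 1\right) + \frac45\left(1 - \frac1m\right),
\end{align*}
which is \eqref{eq:variance}. Equality requires $p_1 = 0$, and this is also sufficient when $m = 1$.

Suppose $p_1 = 0$ and $m \ge 2$. Then $C = \alpha\sum_j s_j\sV_j\Gamma_0\sV_j^*$, where $\sV_j f = f(U_j)$. The operators $\sV_j\Gamma_0\sV_j^*$ have equal Hilbert--Schmidt norms, so by strict convexity equality holds exactly when they all coincide. In that case their leading eigenfunctions $\cos(\pi U_j)$ agree up to sign, which forces $U_j = U_1$ or $U_j = 1 - U_1$. The converse holds because $\Gamma_0$ commutes with reflection.

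For (c), note that $V_1 = \underline V_1$. If $m \ge 2$, then \eqref{eq:gap} is positive for every design, but tends to zero along the designs in \eqref{eq:independent}. So the variance of $H^2$ is not constant across designs. \qed

\begin{remark}
\label{rem:mgf}
If $p_1 = 0$, then $\E(e^{\theta V_m})$ is largest when $P = 1$, for every $m$ and every real $\theta$. In the coupling of Lemma~\ref{lem:coupling}, this expectation equals $\E\{(\sum_j s_j M_j)^m\}$, where
\begin{align*}
  M_j = 1 - \alpha + \alpha\int_0^1\exp\left\{\frac{2\theta B_j(u)^2}{m\rho}\right\}du
\end{align*}
and each $B_j(u) = \xi(Q\one\{U_j \le u\})$ is a Brownian bridge. Jensen's inequality bounds it by $\E(M_1^m)$, which is its value when $P = 1$.
\end{remark}

\section{Proof of Theorem~\ref{thm:empirical}}

The claims about $\underline V_m$ follow exactly as in the proof of Theorem~\ref{thm:finite}.

For the spectral bound, condition on $\sP_{d-1}$ and its splitting variables. Suppose there are $n \le 2^{d-1}$ nonempty cells, with sizes $n_i$ and masses $a_i = n_i/N$. Order the points of cell $i$ by its splitting variable, and identify them with $n_i$ equal subintervals of $[0,1]$. The conditional mean of $C_{\sP_d}$ then has the same nonzero eigenvalues as
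\begin{align*}
  \widetilde{\sC} = Q_e\Big(\bigoplus_i a_i\widetilde\Gamma_{n_i}\Big)Q_e.
\end{align*}
Here $\widetilde\Gamma_1 = \one\otimes\one$. For $k \ge 2$, the kernel of $\widetilde\Gamma_k$ equals $1 - |l - l'|/(k-1)$ on the product of subintervals $l$ and $l'$.

Let $\Pi_k$ be the projection onto functions that are constant on each of the $k$ subintervals. For all $k \ge 1$,
\begin{align*}
  \Pi_k\Gamma\Pi_k + \frac{1}{3k^2}\Pi_k = \left(1 - \frac1k\right)\widetilde\Gamma_k + \frac1k\,\one\otimes\one,
\end{align*}
because both sides have kernel $1 - |l - l'|/k$. Therefore $\widetilde\Gamma_k \preceq \Pi_k\Gamma\Pi_k + E_k$, where $E_k = \Pi_k/(3k^2) + \widetilde\Gamma_k/k$ is positive semidefinite with trace $4/(3k)$. The projection $\bigoplus_i\Pi_{n_i}$ fixes $e$, so it commutes with $Q_e$. By (F1) and (F2),
\begin{align*}
  S_r(\widetilde{\sC}) \le S_r(\sC_a) + \sum_i\frac{4a_i}{3n_i} = S_r(\sC_a) + \frac{4n}{3N}.
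\end{align*}
Next, $\langle\one, \widetilde\Gamma_k\one\rangle$ equals $1$ for $k = 1$ and $2/3 - 1/(3k)$ for $k \ge 2$. It is thus at most $2/3 + 1/(3k)$, which gives $\tr\sC_a \le \tr\widetilde{\sC} + 1/(3N)$. By Lemma~\ref{lem:key},
\begin{align*}
  S_r(\widetilde{\sC}) \le \gamma_r\tr\widetilde{\sC} + \frac{2n}{N} \le \gamma_r\tr\widetilde{\sC} + \frac{2^d}{N}.
\end{align*}
Averaging and using \eqref{eq:mixture} gives $S_r(C) \le \gamma_r\rho + L/N$.

Put $\epsilon = L/(N\rho)$. The partial sums of $\nu_k/\rho$ are bounded by those of the weights of $W + \epsilon Z_1^2$. If $\phi$ is convex and $1$-Lipschitz, then $\phi(v) + v$ is convex and nondecreasing, so (F3) gives
\begin{align*}
  \E\phi(V_\infty) + 1 \le \E\phi(W + \epsilon Z_1^2) + 1 + \epsilon \le \E\phi(W) + 1 + 2\epsilon.
\end{align*}
Finally, Lemma~\ref{lem:coupling} gives $\E|V_m - V_\infty| \le \{2/(m\rho)\}^{1/2}$. \qed

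\section{Proof of Proposition~\ref{prop:deep}}

The mean $\rho$ is the same for all designs, and $\E(e^{\theta V_\infty})$ is finite exactly when $\theta < \rho/(2\nu_1)$. It is therefore enough to find a design whose $\nu_1$ exceeds the one-dimensional value.

When $P = 1$ we may take $X$ to be uniform on $[0,1]$. Let $\ell_d(x)$ be the expected length of the cell of $\sP_d$ containing $x$. This is the row integral of the kernel $\Pr(x \text{ and } x' \text{ share a leaf})$, so Schur's test gives $\nu_1 \le \sup_x\ell_d(x)$. We have $\ell_1(x) = 1/2 + x(1-x)$, and conditioning on the first cutpoint gives
\begin{align*}
  \ell_2(x) = \tfrac14 + \tfrac52x(1-x) + x^2\log x + (1-x)^2\log(1-x).
\end{align*}
This function is symmetric about $1/2$, and its second derivative is $1 + 2\log\{x(1-x)\} < 0$. Its maximum is therefore $7/8 - (\log 2)/2 < 0.53$. Applying the bound two levels at a time gives $\nu_1 \le 0.53^{d/2} < 0.729^d$ for even $d$.

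Now let $P = d^3$, $s_j = 1/P$, and $\epsilon = 0.73^d$. With probability $\epsilon$, draw $X$ uniformly from $G = [-1,1]^P$. Otherwise, draw its coordinates independently and uniformly from $[-2,-1]\cup[1,2]$. Follow the node containing $G$ down the tree. With probability at least $1 - d^2/P$, the $d$ splitting variables drawn for this path are distinct.

Suppose that the current node contains $G$, has mass $w$ outside $G$, and splits on a variable not yet used on the path. The cutpoint divides $G$ with probability $\epsilon/(w + \epsilon)$. Otherwise, the child containing $G$ has mass $w\omega$ outside $G$, where $\omega$ is uniform on $[1/2, 1]$ independently of the past. Now $\exp\{\E(\log\omega)\} = 2/\exp(1)$ lies in $(0.733, 0.74)$. By the law of large numbers, the product of $1 - \epsilon$ and $d$ such factors lies in $[0.733^d, 0.74^d]$ with probability tending to one. The chance that $G$ is divided is hence at most $d\epsilon/0.733^d + o(1)$, which tends to zero.

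So, with probability tending to one, $G$ lies in a single leaf $A$ with $F_X(A) \le 0.74^d + \epsilon$. On this event the unit vector $f = Q\one_G/\sqrt{\epsilon(1-\epsilon)}$ satisfies
\begin{align*}
  \langle f, C_{T_1}f\rangle \ge \langle f, Q\one_A\rangle^2 = \frac{\epsilon\{1 - F_X(A)\}^2}{1 - \epsilon}.
\end{align*}
Thus $\nu_1 \ge \{1 - o(1)\}\,0.73^d$, which exceeds $0.729^d$ for large $d$. \qed

\section{Calculations for Table~\ref{tab:defaults}}

The exact means come from the series $\rho = \sum_{d \ge 0}\frac13(2/3)^d p_0\cdots p_d$, which is another form of Theorem~\ref{thm:mean}(a).

For the lower endpoints, take $X$ uniform on $[0,1]$ and extend $\Gamma_0$ by zero on the constants. Since $\tr(\Gamma_0^2) = 2/45$, the Cauchy--Schwarz inequality gives
\begin{align*}
  \Var(V_m) \ge \Var(V_\infty) = \frac{2\tr(C^2)}{\rho^2} \ge \frac{45\{\tr(C\Gamma_0)\}^2}{\rho^2}.
\end{align*}
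The kernel of $\Gamma_0$ is $-|u - v| + (u - 1/2)^2 + (v - 1/2)^2 + 1/6$. For an interval $A$ of length $a$ and midpoint $1/2 + z$, this gives
\begin{align*}
  \langle\one_A, \Gamma_0\one_A\rangle = \frac{a^2}{6} - \frac{a^3}{3} + \frac{a^4}{6} + 2a^2z^2.
\end{align*}
Summed over the cells of $\sP_d$, the mean of $a^k$ is $\{2/(k+1)\}^d$. The corresponding mean $y_d$ of $a^2z^2$ satisfies $y_0 = 0$ and $y_{d+1} = \frac23y_d + \frac{1}{60}(2/5)^d$, so $y_d = \{(2/3)^d - (2/5)^d\}/16$. By \eqref{eq:mixture},
\begin{align*}
  \tr(C\Gamma_0) = \E\left\{\frac{7}{24}\left(\frac23\right)^D - \frac13\left(\frac12\right)^D + \frac{1}{24}\left(\frac25\right)^D\right\}.
\end{align*}
To five decimal places, this is $0.04400$ for the BART default and $0.01118$ for the BCF default. The resulting standard deviations exceed $0.79$ and $0.88$.

\end{document}
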